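\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\g{\mathfrak{g}}
\newcommand\tor{\mathfrak{t}}
\newcommand\SLt{\widetilde{\mathrm{SL}}_2(\R)}
\newcommand\Mc{M_{\mathrm c}}
\newcommand\Lc{L^1_{\mathrm c}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\rot{rot}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[Test functions on Lie groups]{Test functions on Lie groups: factorization, supports, and mollifiers}
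\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixmier and Malliavin asked on which Lie groups every test function is the convolution of two test functions, and proved that this is so when the Lie algebra is spanned by generators of circle subgroups. We show that their condition is also necessary for all non-amenable connected Lie groups, and for all connected Lie groups in which these generators do not span a hyperplane. In particular, factorization fails on the universal covering of $\mathrm{SL}_2(\R)$, a case they left open, as well as on the $ax+b$ group and on $\mathrm{GL}_n(\C)$, $n\ge2$. The proofs use pairs of windows coming from a parametrix of infinite order, and a count of the samples of mollifications at small scales.
\end{abstract}

\maketitle

\section{Introduction}

Convolution improves regularity, and one may ask to what extent this process can be reversed. Let $G$ be a connected Lie group with Lie algebra $\g$, and let $\D(G)$ be its convolution algebra of compactly supported smooth functions. We consider the property
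\[
(\mathrm F)\qquad \text{every } f\in\D(G)\text{ equals } g*h \text{ for some } g,h\in\D(G).
\]
Ehrenpreis \cite{E} asked whether $\R^d$ has (F). The answer is negative for $d\ge3$ by Rubel, Squires, and Taylor \cite{RST}, negative for $d=2$ by Dixmier and Malliavin \cite{DM}, and positive for $d=1$ by Yulmukhametov \cite{Y}.

The question for general Lie groups was raised in \cite{DM}, where it is shown that every test function is a finite sum of convolutions. Call $Z\in\g$ \emph{toroidal} if $\exp(\R Z)$ is compact, and let $\tor$ be the span of the toroidal elements. Dixmier and Malliavin proved \cite[Section 4]{DM} that
\begin{equation}\label{eq:DM}
\tor=\g\quad\Longrightarrow\quad G\text{ has (F)}.
\end{equation}
This covers the semisimple groups with finite center. In the other direction, (F) fails whenever $\R^2$ is a quotient of $G$. They singled out $\R$ and the universal covering group $\SLt$ as the main obstacles to a general solution. The first was removed in \cite{Y}. To our knowledge, the second has remained open, and no connected counterexample without a quotient $\R^2$ has been published. Later work treats finite sums on groupoids \cite{Fr}, ultradifferentiable vectors for compact groups \cite{DHV}, and factors which decrease rapidly but need not have compact support \cite{CDHVZ,DPV,GKL}.

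Our approach has points in common with the work of Neyt and Sawano \cite[Section 6]{NS}, who describe weighted function spaces on $\R^d$ through mollifications at the scales $2^{-j}$. Their method has two parts: a parametrix of infinite order supplies a pair of windows from which every distribution can be recovered, and a loss of size $2^{rj}$ is then absorbed by using vanishing moments up to an order chosen after $r$. Both parts have analogues in our obstructions to (F).

In Section \ref{s2} we recall such pairs of windows and reduce the problem to three kinds of groups. In Section \ref{s3} a pair of windows yields a test function that does not factor on $S\times\R$, for $S$ simple and non-compact. The other two kinds, $\SLt$ and $\R^k\rtimes\R$, require a different argument. In Section \ref{s4} we show that on these groups the factors of a function with small support have small supports themselves. In Section \ref{s5} we use the Brunn--Minkowski inequality to see that the mollifications of the two factors have, together, fewer degrees of freedom than those of a general test function. Baire's theorem costs a factor $2^{rj}$ with an unknown $r$, and this is absorbed by an order of approximation chosen after $r$.

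These arguments give the following converse of \eqref{eq:DM}. Recall that $G$ is non-amenable exactly when $\g$ has a non-compact simple quotient.

\begin{theorem}\label{t:Intro}
Let $G$ be a connected Lie group. Suppose that $G$ is non-amenable or that $\dim\g/\tor\ne1$. The following statements are equivalent{\rm:}
\begin{itemize}
\item[$(i)$] $G$ has {\rm(F)}.
\item[$(ii)$] Every $f\in\D(G)$ is the convolution of two compactly supported integrable functions.
\item[$(iii)$] $\tor=\g$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:Intro}
\leavevmode
\begin{itemize}
\item[$(i)$] A connected semisimple Lie group has {\rm(F)} if and only if $\SLt$ is not one of its quotients. Thus $\SLt$ is the only connected simple Lie group without {\rm(F)}.
\item[$(ii)$] A simply connected solvable Lie group has {\rm(F)} if and only if its dimension is at most one.
\item[$(iii)$] For $n\ge2$, neither $\mathrm{GL}_n^+(\R)$ nor $\mathrm{GL}_n(\C)$ has {\rm(F)}.
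\end{itemize}
\end{corollary}

Since $\mathrm{GL}_n^+(\R)\cong\mathrm{SL}_n(\R)\times\R$, property (F) is not preserved by direct products. The negative results are sharp in that a sum of two convolutions always suffices (Proposition \ref{p:TwoTerms}). The connected groups for which we do not decide (F) are the amenable ones with $\dim\g/\tor=1$, other than $\R$ itself. Theorem \ref{t:Intro} and Corollary \ref{c:Intro} are deduced at the close of Section \ref{s5}.

\section{Windows and quotients}\label{s2}

We write $\N=\{0,1,2,\dots\}$, and $\Mc(G)$ for the convolution algebra of compactly supported complex measures on $G$, with total variation norm $\|\cdot\|$. A left Haar measure identifies $\D(G)$ and the space $\Lc(G)$ of compactly supported integrable functions with subalgebras of $\Mc(G)$. For compact $K\subseteq G$, the Fr\'echet space $\D(K)$ consists of the test functions supported in $K$. On $\R^d$ we put $\widehat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}dx$.

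\subsection{Pairs of windows}
The windows of \cite{NS} satisfy a parametrix identity of infinite order. We use the original one-dimensional form of this identity, \cite[Lemme 2.5]{DM}: given positive numbers $\beta_k$, there are $\chi^0,\chi^1\in\D(\R)$ and positive numbers $\alpha_k$, with $\alpha_k\le\beta_k$ for $k\ge1$, such that $\chi^0+\sum_{k\ge0}(-1)^k\alpha_k(\chi^1)^{(2k)}=\delta$ in $\mathcal E'(\R)$. We always take $\beta_k\le1/k!$, and we replace $\chi^0,\chi^1$ by their even parts. Then
\begin{equation}\label{eq:Bezout}
\widehat{\chi^0}(\xi)+\Big(\sum_{k\ge0}\alpha_k\xi^{2k}\Big)\widehat{\chi^1}(\xi)=1,\qquad\xi\in\C.
\end{equation}

The next proposition serves only to show that our results are sharp. The idea of inserting the Laplacian into \eqref{eq:Bezout} is from \cite[Section 5]{GKL}.

\begin{proposition}\label{p:TwoTerms}
Every $f\in\D(G)$ is a sum of two convolutions of test functions.
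\end{proposition}

\begin{proof}
Let $\Delta\ge0$ be the Laplace--Beltrami operator of a left-invariant metric. Choose the $\beta_k$ so small that $\sum\beta_k\Delta^kf$ converges absolutely in $\D(\supp f)$, and put $f_1=\sum\alpha_k\Delta^kf$. The spectral theorem and \eqref{eq:Bezout} give $f=\widehat{\chi^0}(\sqrt\Delta)f+\widehat{\chi^1}(\sqrt\Delta)f_1$. Both operators are smoothing and commute with left translations. By the finite propagation speed of $\cos(t\sqrt\Delta)$ \cite{CGT}, they are right convolutions with elements of $\D(G)$.
\end{proof}

\subsection{Reduction to three kinds of groups}
If $G\to G'$ is a surjective homomorphism of connected Lie groups, then the push-forward of measures preserves convolution, maps $\Lc(G)$ into $\Lc(G')$, and maps $\D(G)$ onto $\D(G')$. Hence statements $(i)$ and $(ii)$ of Theorem \ref{t:Intro} pass to quotients.

For $k\ge1$ and a real $k\times k$ matrix $A$, let $\R^k\rtimes_A\R$ be the group with the law $(v,t)(v',t')=(v+e^{tA}v',t+t')$.

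\begin{lemma}\label{l:Quotients}
\leavevmode
\begin{itemize}
\item[$(i)$] If $\dim\g/\tor\ge2$, then $\SLt$ or some $\R^k\rtimes_A\R$ is a quotient of $G$.
\item[$(ii)$] If $\dim\g/\tor=1$ and $G$ is non-amenable, then $G$ has a quotient $S\times\R$, where $S$ is a connected non-compact simple Lie group with trivial center.
\end{itemize}
\end{lemma}

\begin{proof}
The space $\tor$ is $\operatorname{Ad}(G)$-invariant, so it is an ideal. It contains the Lie algebra of every torus, and therefore that of a maximal compact subgroup $K$. Let $Q$ be the simply connected group with Lie algebra $\mathfrak q=\g/\tor$. Since $K$ is a deformation retract of $G$, its preimage in the universal covering $\widetilde G$ is connected. This preimage is thus annihilated by $\widetilde G\to Q$. As it contains the kernel of $\widetilde G\to G$, the group $Q$ is a quotient of $G$. So is every simply connected group whose Lie algebra is a quotient of $\mathfrak q$.

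$(i)$ Suppose that $\mathfrak q$ has a simple quotient $\mathfrak s$. By Levi's theorem, $\g\to\mathfrak s$ splits. A copy of $\mathfrak{su}(2)$ in $\mathfrak s$ would lift to $\g$ and generate a compact subgroup, which is impossible because $\tor$ maps to zero in $\mathfrak s$. The only simple real Lie algebra not containing $\mathfrak{su}(2)$ is $\mathfrak{sl}_2(\R)$, so we obtain $\SLt$. If $\mathfrak q$ has no simple quotient, it is solvable and has an ideal $\mathfrak n\ne0$ of codimension one. Then $\mathfrak q/[\mathfrak n,\mathfrak n]$ is the Lie algebra of some $\R^k\rtimes_A\R$ with $k\ge1$.

$(ii)$ Here $Q=\R$. The adjoint action on a non-compact simple quotient $\mathfrak s$ of $\g$ maps $G$ onto $S=\operatorname{Int}(\mathfrak s)$. The image of $\g$ in $\mathfrak s\oplus\R$ projects onto both summands, and its derived algebra is $\mathfrak s\oplus0$. Hence $G\to S\times\R$ is onto.
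\end{proof}

\section{Products with the real line}\label{s3}

In this section we construct a test function that does not factor from the windows in \eqref{eq:Bezout}. As in the Euclidean examples of \cite{DM,RST}, the obstruction comes from an irreducible analytic set. Here we reach that set through finite-dimensional representations.

\begin{theorem}\label{t:Product}
Let $S$ be a connected non-compact simple Lie group with trivial center. There are $w_0,w_1\in\D(S)$ such that $w_0\otimes\chi^0+w_1\otimes\chi^1$ is not the convolution of two elements of $\Lc(S\times\R)$.
\end{theorem}

We first fix the representations. Let $S=KAN$ be an Iwasawa decomposition, write $s\in K\exp(H(s))N$, and let $\rho$ be the half-sum of the positive restricted roots, counted with multiplicity. By the Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{He}, there is a dominant $\lambda\in\mathfrak a^*\setminus\{0\}$ such that, for each $m\in\N$, the group $S$ has an irreducible finite-dimensional representation $\pi_m$ with highest weight $m\lambda$ and a one-dimensional space of $K$-fixed vectors. This space is spanned by $P_mv_m$, where $P_m=\int_K\pi_m(k)dk$ and $v_m$ is a highest weight vector. Consequently,
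\begin{equation}\label{eq:Spherical}
P_m\pi_m(s)P_m=\varphi_m(s)P_m,\qquad \varphi_z(s):=\int_Ke^{z\lambda(H(sk))}dk\quad(z\in\C).
\end{equation}
The representation $\pi_0$ is trivial. The Casimir element acts in $\pi_m$ by $\langle m\lambda,m\lambda+2\rho\rangle$, so a multiple $\Omega$ of it acts by $c(m)$, where $c(z)=z(z+2r)$ and $r>0$.

We also note that the Laplace transform of an element of $\Lc(\R)$ always has a zero. Otherwise it would equal $e^{\alpha+\beta\tau}$ by Hadamard's theorem, contrary to the Riemann--Lebesgue lemma.

\begin{proof}[Proof of Theorem \ref{t:Product}]
Put $p(\tau)=\int\chi^0(t)e^{\tau t}dt$ and $q(\tau)=\int\chi^1(t)e^{\tau t}dt$. Both have zeros, and by \eqref{eq:Bezout} they have none in common. Thus $R=p/q$ is a meromorphic function with a pole. Its image is open and its critical values are countable. Adding a multiple of $\chi^1$ to $\chi^0$ adds a constant to $R$ and does not affect the assertion. We may therefore assume that all zeros of $p$ are simple and that $R+r^2$ has a simple zero.

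Let $U$ be a compact neighborhood of the identity in $S$. For each $m$, the determinant of $(1-P_m)\pi_m(u)$ on $\ker P_m$ is a continuous polynomial in $u\in\D(U)$, and an approximate identity shows that it is non-zero. By Baire's theorem, some $u$ makes all these determinants non-zero. Put $w'=(\delta-dk)*u*(\delta-dk)$. Take a $K$-bi-invariant $w\in\D(S)$ with $w\ge0$ and $\int w=1$, and define
\[
f=w\otimes\chi^0+(w'-\Omega*w)\otimes\chi^1.
\]
For the representations $\pi_{m,\tau}(s,t)=e^{\tau t}\pi_m(s)$ we have
\begin{equation}\label{eq:pif}
\pi_{m,\tau}(f)=\Big(\int w\varphi_m\Big)\big(p(\tau)-c(m)q(\tau)\big)P_m+q(\tau)\pi_m(w').
\end{equation}

Suppose that $f=g*h$ with $g,h\in\Lc(S\times\R)$. Consider the entire functions
\[
a(z,\tau)=\iint g(s,t)\varphi_z(s)e^{\tau t}ds\,dt,\qquad b(z,\tau)=\iint h(s,t)\varphi_z(s)e^{\tau t}ds\,dt.
\]
We claim that
\begin{equation}\label{eq:ab}
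a(m,\tau)b(m,\tau)=0\quad\text{whenever } m\in\N\text{ and }R(\tau)=c(m).
\end{equation}
Indeed, in this case $q(\tau)\ne0$, so by \eqref{eq:pif} the kernel of $\pi_{m,\tau}(f)$ is the line $\operatorname{ran}P_m$, and $P_m\pi_{m,\tau}(f)=0$. If $\pi_{m,\tau}(h)$ is singular, its kernel must be this line, whence $\pi_{m,\tau}(h)P_m=0$. If it is invertible, then $P_m\pi_{m,\tau}(g)=0$. In either case \eqref{eq:ab} follows from \eqref{eq:Spherical}.

Now consider
\[
\Gamma=\{(z,\tau)\in\C^2: q(\tau)\ne0,\ (z+r)^2=R(\tau)+r^2\ne0\}.
\]
This is an unramified double covering of the complement of a discrete set in $\C$. It is connected because $R+r^2$ has a simple zero. Near a pole of $R$ there is a coordinate $\zeta$ with $R=\zeta^{-n}$. Solving $\zeta=c(z)^{-1/n}$, we obtain a bounded holomorphic function $\tau(z)$ on a half-plane $\operatorname{Re}z>m_0>0$ such that $(z,\tau(z))\in\Gamma$.

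For large $C$, the function $e^{-Cz}(ab)(z,\tau(z))$ is bounded on this half-plane. By \eqref{eq:ab} it vanishes at all integers $m>m_0$. These violate the Blaschke condition, so the function is zero. Hence $ab$ vanishes on an open subset of $\Gamma$, and one of the factors, say $a$, vanishes on all of $\Gamma$. In particular, $a(0,\tau)=0$ whenever $p(\tau)=0$. But \eqref{eq:pif} with $m=0$ gives $a(0,\cdot)b(0,\cdot)=p$, and the zeros of $p$ are simple. Thus $b(0,\cdot)$ has no zeros, although it is the Laplace transform of an element of $\Lc(\R)$. This is a contradiction.
\end{proof}

\section{The supports of the factors}\label{s4}

On $\R^d$, the Titchmarsh--Lions theorem \cite{L} controls the supports of two factors by that of their convolution. This section provides the substitute that we need. A qualitative result, the absence of zero divisors, was obtained for simply connected supersolvable groups by Garncarek \cite{Ga}.

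Let $d=\dim G$. We identify a neighborhood of $e$ with a ball in $\R^d$ through exponential coordinates, and write $B_r$ for the closed ball of radius $r$ about $0=e$. The product is real-analytic in these coordinates, and inversion is $z\mapsto-z$. Throughout this section, $\mu,\nu\in\Mc(G)\setminus\{0\}$, $X=\supp\mu$, and $Y=\supp\nu$.

\subsection{Exposed points}
\begin{definition}
A real function $\psi$, analytic near $z\in G$, is \emph{strictly convex at $z$} if $\frac{d^2}{dt^2}\psi(\exp(tZ)z)|_{t=0}>0$ for all $Z\in\g\setminus\{0\}$.
\end{definition}

\begin{proposition}\label{p:Exposed}
Let $z_0\in XY$ satisfy the following conditions{\rm:}
\begin{itemize}
\item[$(a)$] There is no $a\ne e$ such that both $az_0$ and $a^{-1}z_0$ belong to $XY$.
\item[$(b)$] Some $\psi$, strictly convex at $z_0$, satisfies $\psi\le\psi(z_0)$ on $XY$ near $z_0$.
\end{itemize}
Then $z_0\in\supp(\mu*\nu)$.
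\end{proposition}

Condition $(a)$ is Bowditch's notion of an extreme point \cite{B}. In the proof we regroup the variables in a quadratic expression in $\mu*\nu$, a device modeled on the Newman--Shapiro identity for the Fock norm of a product \cite{NSh}. On a non-commutative group the resulting kernel need not be positive definite. The next lemma shows that the defect is exponentially small.

\begin{lemma}\label{l:Positive}
Let $\Psi(u,v)=\Psi(v,u)$ be real-valued and analytic near the origin of $\R^n\times\R^n$. Suppose that $\Psi(u,0)=0$ and that $(\partial_{u_i}\partial_{v_j}\Psi(0,0))$ is positive definite. Then there are $r,c>0$ with the following property. For each $\alpha\in\N^n$, all sufficiently large $s$, and every complex measure $\omega$ on $\{|u|\le r\}$,
\[
\Big|\int u^\alpha d\omega\Big|^2\le\iint e^{s\Psi(u,v)}d\omega(u)d\overline\omega(v)+e^{-cs}\|\omega\|^2.
\]
\end{lemma}

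\begin{proof}
Write $\Psi=\sum_{|\alpha|,|\beta|\ge1}a_{\alpha\beta}u^\alpha v^\beta$ with $|a_{\alpha\beta}|\le M^{|\alpha|+|\beta|}$, and let the given matrix be at least $2\gamma I$, $\gamma>0$. For a finitely supported family $(\xi_\alpha)$ put $x=(\sum_{|\alpha|=1}|\xi_\alpha|^2)^{1/2}$ and $y=\sum_{|\alpha|\ge2}M^{|\alpha|}|\xi_\alpha|$. By the Cauchy--Schwarz inequality, $y^2\le2^n\sum_{|\alpha|\ge2}(2M^2)^{|\alpha|}|\xi_\alpha|^2$. Hence, for a large constant $B$,
\[
\sum a_{\alpha\beta}\xi_\alpha\overline{\xi_\beta}\ge2\gamma x^2-2\sqrt nMxy-y^2\ge\gamma x^2-\sum_{|\alpha|\ge2}B^{|\alpha|}|\xi_\alpha|^2.
\]
Put $p(t)=\gamma t-\sum_{k\ge2}(Bt)^k$. Since $(u\cdot v)^k=\sum_{|\alpha|=k}\frac{k!}{\alpha!}u^\alpha v^\alpha$, the coefficient matrix of $P(u,v)=\Psi(u,v)-p(u\cdot v)$ is positive semidefinite. Thus $P$ is a positive semidefinite kernel near the origin. By Schur's product theorem, so is $e^{sP}-1$.

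Next, expand $e^{sp(t)}=\sum c_kt^k$. Then $c_0=1$ and
\[
kc_k=s\Big(\gamma c_{k-1}-\sum_{j=2}^kjB^jc_{k-j}\Big).
\]
Choose $\sigma\in(0,1)$ with $\sum_{j\ge2}jB^j\sigma^{j-1}\le\gamma/2$, and put $c=\gamma\sigma/8$. We claim that $0<c_{k-1}\le\sigma c_k$ for $1\le k\le4cs$. If this holds for all smaller indices, then $c_{k-j}\le\sigma^{j-1}c_{k-1}$, so $kc_k\ge s\gamma c_{k-1}/2$, which proves the claim. In particular, $c_k\ge1$ for $k\le4cs$.

Choose $t_0\in(0,1/B)$ with $|p(t)|\le c$ for complex $|t|\le t_0$, so that $|c_k|\le e^{cs}t_0^{-k}$. Take $r$ such that $r^2\le t_0/3$ and such that $P$ is positive semidefinite and bounded by $c$ for $|u|,|v|\le r$. There we have
\[
\Big|e^{s\Psi}-e^{sP}\sum_{k\le4cs}c_k(u\cdot v)^k\Big|\le e^{2cs}\sum_{k>4cs}3^{-k}\le2e^{-2cs}.
\]
Finally, the kernel $e^{sP}\sum_{k\le4cs}c_k(u\cdot v)^k-u^\alpha v^\alpha$ is positive semidefinite as soon as $|\alpha|\le4cs$. The lemma follows.
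\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Exposed}]
Suppose that $z_0=xy=x'y'$ with $x,x'\in X$ and $y,y'\in Y$. Then $a=x'x^{-1}$ satisfies $az_0=x'y$ and $a^{-1}z_0=xy'$. By $(a)$, the representation $z_0=xy$ is therefore unique. Strict convexity is preserved by left and right translations. Translating $\mu$ on the left and $\nu$ on the right, we may assume that $x=y=z_0=e$. We may also assume that $\psi(e)=0$ and, after subtracting a small multiple of $|z|^2$, that $\psi<0$ on $XY\setminus\{e\}$ near $e$.

For $\kappa>0$ define
\[
\Phi(z,z')=\psi(z)+\psi(z')-\tfrac\kappa2|z-z'|^2,\qquad \Theta(u,v)=\Phi(xy,x'y'),
\]
where the variables are grouped as $u=(x,y')$ and $v=(x',y)$. The function $\Theta$ is symmetric. Let $b(x,y)$ be the bilinear term in the Taylor expansion of $\psi(xy)$. The term of $\Theta$ that is bilinear in $(u,v)$ is
\[
b(x,y)+b(x',y')+\kappa(x-y')\cdot(x'-y).
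\]
For $u=v$ it equals $2b(x,y)+\kappa|x-y|^2$. We have $b(Z,Z)=\frac{d^2}{dt^2}\psi(\exp tZ)|_{t=0}>0$ for $Z\ne0$, so we can fix $\kappa$ so large that this form is positive definite. With $q(u)=\Theta(u,0)$, Lemma \ref{l:Positive} applies to $\Psi(u,v)=\Theta(u,v)-q(u)-q(v)$ and provides $r$ and $c$.

Assume that $e\notin\supp(\mu*\nu)$. Let $\mu',\nu'$ be the restrictions of $\mu,\nu$ to a small open ball about $e$, and put $\lambda=\mu'*\nu'$ and $\omega=\mu'\otimes\overline{\nu'}$. We take the ball so small that $|u|\le r$ and $|q(u)|\le c/4$ on $\supp\omega$, and $\psi<0$ on $\supp\lambda\setminus\{e\}$. By compactness and the uniqueness of the representation of $e$, the measure $\lambda$ agrees with $\mu*\nu$ near $e$. Hence $\psi\le-\eta$ on $\supp\lambda$ for some $\eta\in(0,c/4]$, and
\[
\iint e^{s\Theta}d\omega\,d\overline\omega=\iint e^{s\Phi}d\lambda\,d\overline\lambda=O(e^{-2\eta s}),\qquad s\to+\infty.
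\]
Applying Lemma \ref{l:Positive} to the measure $e^{sq}\omega$, we get
\[
\int u^\alpha e^{sq(u)}d\omega(u)=O(e^{-\eta s}),\qquad s\to+\infty,
\]
for every $\alpha$, with $\eta$ independent of $\alpha$. The left-hand side is the Laplace transform of the compactly supported measure $q_*(u^\alpha\omega)$ on $\R$. By the Phragm\'en--Lindel\"of principle in two quadrants, it is $O(e^{-\eta\operatorname{Re}s})$ for $\operatorname{Re}s\ge0$. By the Paley--Wiener theorem, $q_*(u^\alpha\omega)$ vanishes on $(-\eta,\infty)$. Thus, for each $\zeta\in\D((-\eta,\infty))$, all moments of $(\zeta\circ q)\omega$ are zero, and so is this measure. Since $q(0)=0$, this contradicts $0\in\supp\omega$.
\end{proof}

\begin{corollary}\label{c:Local}
There is $\varepsilon_0>0$, depending only on $G$ and the coordinates, such that $XY\subseteq B_{\varepsilon_0}$ and $\supp(\mu*\nu)\subseteq B_\varepsilon$ imply $XY\subseteq B_\varepsilon$.
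\end{corollary}

\begin{proof}
The function $\psi(z)=|z|^2$ is strictly convex at $e$, hence at all points of some ball $B$ about $e$. Choose $\varepsilon_0$ such that for $z,z'\in B_{\varepsilon_0}$ we can write $z'z^{-1}=\exp Z$ with $\exp(tZ)z\in B$ for $|t|\le1$. Then $\psi(az)+\psi(a^{-1}z)>2\psi(z)$ whenever $z,az\in B_{\varepsilon_0}$ and $a\ne e$. Proposition \ref{p:Exposed} thus applies to a maximum point of $\psi$ on $XY$.
\end{proof}

\subsection{Global control}
For the groups in Lemma \ref{l:Quotients}$(i)$, the first hypothesis of Corollary \ref{c:Local} holds automatically when $\varepsilon$ is small.

\begin{proposition}\label{p:Global}
Let $G$ be $\R^k\rtimes_A\R$ or $\SLt$. There is a neighborhood $U$ of $e$, independent of $\mu$ and $\nu$, such that $\supp(\mu*\nu)\subseteq U$ implies $XY\subseteq B_{\varepsilon_0}$.
\end{proposition}

\begin{proof}
$\bullet$ Let $G=\R^k\rtimes_A\R$ and $L=e^{\|A\|}$. Suppose that $|v|,|t|\le\eta\le1/(2L)$ for $(v,t)\in\supp(\mu*\nu)$. Let $M$ be the maximum of $|v|$ on $XY$, take any $C>L^2M^2$, and put $\psi(v,t)=|v|^2+Ct^2$. For $z=(v,t)\in XY$ and $a\in G$, write $a^{-1}z=(v-h,t-\sigma)$. Then $az=(v+e^{\sigma A}h,t+\sigma)$, and
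\[
\psi(az)+\psi(a^{-1}z)-2\psi(z)=|h|^2+|e^{\sigma A}h|^2+2v\cdot(e^{\sigma A}-I)h+2C\sigma^2.
\]
For $|\sigma|\le1$ this is at least the positive definite form $|h|^2-2\sqrt C|h||\sigma|+2C\sigma^2$. For $|\sigma|>1$ the left-hand side is at least $2C\sigma^2-2|v|^2>0$. Since $a\mapsto(h,\sigma)$ is a diffeomorphism, a maximum point of $\psi$ on $XY$ satisfies $(a)$ and $(b)$. Hence $\psi\le(1+C)\eta^2$ on $XY$. Letting $C\to\infty$ gives $|t|\le\eta$ on $XY$, and letting $C\to L^2M^2$ gives $M\le2\eta$. It remains to take $\eta$ small.

$\bullet$ Let $G=\SLt$. Lifting the action on the rays in $\R^2$, we let $G$ act faithfully on $\R$ by increasing homeomorphisms commuting with $\theta\mapsto\theta+\pi$. The lifted rotations are $k_t\theta=\theta+t$. We write $\tr g$ for the trace of the image of $g$ in $\mathrm{SL}_2(\R)$, and $\rot g=\lim_ng^n\theta/n$ for the translation number. We use the following standard facts (see \cite{Gh}). The function $\rot$ is continuous, conjugation invariant, and monotone for the pointwise order. For $c\in\pi\Z$, an inequality $g\theta\ge\theta+c$ at one point implies $\rot g\ge c$, and $\rot g=c$ holds exactly when $g\theta=\theta+c$ for some $\theta$. If $\rot g\notin\pi\Z$, then $g$ is conjugate to $k_{\rot g}$. In particular, for $0<\eta<\pi/2$,
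\begin{equation}\label{eq:Trace}
-\pi\le\rot g\le-\eta\quad\Longrightarrow\quad\tr g\le2\cos\eta.
\end{equation}

We claim that if $\rot\le-\eta$ on $XY$, with equality at $z_0\in XY$, then $z_0\in\supp(\mu*\nu)$. After a conjugation we may assume that $z_0=k_{-\eta}$. For $Z\in\mathfrak{sl}_2(\R)$, the first two derivatives of $\tr(\exp(tZ)z_0)$ at $t=0$ are $\tr(Zz_0)$ and $-2\cos\eta\det Z$. The first vanishes only for symmetric $Z$, and then the second is positive unless $Z=0$. Hence $e^{\kappa\tr}$ is strictly convex at $z_0$ for large $\kappa$, and $(b)$ follows from \eqref{eq:Trace}.

To check $(a)$, suppose that $a^{\pm1}z_0\in XY$. If $a$ had no fixed point in $\R$, one of $a^{\pm1}$ would move all points to the right by at least some $c>0$, giving a point of $XY$ with $\rot\ge c-\eta$. Thus $a$ fixes a point $\theta_0$, and $\tr a\ge2$. Both $a^{\pm1}z_0$ map $\theta_0+\eta$ to $\theta_0$, so their translation numbers are at least $-\pi$. By \eqref{eq:Trace},
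\[
4\cos\eta\le\tr a\,\tr z_0=\tr(az_0)+\tr(a^{-1}z_0)\le4\cos\eta.
\]
Therefore $\tr a=2$ and $\tr(az_0)=\tr z_0$. The image of $a$ is then $I+Z$ with $Z$ nilpotent and symmetric, so $Z=0$. As $a$ has a fixed point, $a=e$. Proposition \ref{p:Exposed} now proves the claim.

The sets $U_\eta=\{g:|g\theta-\theta|<\eta\text{ for all }\theta\}$ are symmetric and form a neighborhood basis of $e$. Suppose that $\supp(\mu*\nu)\subseteq U_\eta$. The function $t\mapsto\max_{z\in XY}\rot(k_{-t}z)$ is continuous and drops by $\pi$ when $t$ increases by $\pi$. Choose $t$ for which it equals $-\eta$. The claim, applied to $\delta_{k_{-t}}*\mu$ and $\nu$, shows that the maximum is attained at a point of $U_\eta$. Hence $-\eta\le\eta-t$, that is, $t\le2\eta$. For $z\in XY$ we have $\rot(k_{-t}z)<0$, so $z\theta<\theta+2\eta$ for all $\theta$. The same argument for the images of $\nu$ and $\mu$ under inversion gives $z^{-1}\theta<\theta+2\eta$. Thus $XY\subseteq U_{2\eta}$, and it remains to take $\eta$ small.
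\end{proof}

\section{Irreducibility via mollification}\label{s5}

We now show that most test functions with small support admit no non-trivial factorization near the identity. This part of the argument applies to every Lie group of dimension at least two.

\begin{theorem}\label{t:Meagre}
Let $d=\dim G\ge2$ and let $\varepsilon>0$ be sufficiently small. Consider the functions $f\in\D(B_\varepsilon)$ of the form $\mu*\nu$, where $\mu,\nu\in\Mc(G)$ each have at least two points in their support and $\supp\mu\cdot\supp\nu\subseteq B_{\varepsilon_0}$. These functions form a meagre subset of $\D(B_\varepsilon)$.
\end{theorem}

The proof rests on two lemmas. For a matrix $M$, let $\|M\|$ now be the operator norm of its transpose on $(\R^d,|\cdot|_\infty)$. Since $x\cdot e=x$ and $e\cdot y=y$, there are $r_0,C_0>0$ such that, for $x,y\in B_{r_0}$, the product $xy$ lies in our chart and
\begin{equation}\label{eq:GroupLaw}
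\begin{gathered}
|xy-x-y|\le C_0|x||y|,\\
\|\partial_x(xy)-I\|\le C_0|y|,\qquad\|\partial_y(xy)-I\|\le C_0|x|.
\end{gathered}
\end{equation}
Let $\vol$ denote Lebesgue measure in the chart. For non-empty compact sets $X,Y$ in the interior of $B_{r_0}$ we define
\begin{gather*}
a=\max_{X\times Y}\|\partial_x(xy)\|,\qquad b=\max_{X\times Y}\|\partial_y(xy)\|,\\
V(X,Y)=a^d\vol X+b^d\vol Y.
\end{gather*}
By continuity and outer regularity, a strict upper bound for $V(X,Y)$ persists when $X$ and $Y$ are replaced by sufficiently small neighborhoods. These may be taken to be finite unions of closed dyadic cubes.

\begin{lemma}\label{l:Volume}
Let $d\ge2$ and let $\varepsilon$ be sufficiently small. If $X,Y$ are compact, $e\in X\subseteq B_{3\varepsilon}$, $XY\subseteq B_\varepsilon$, and $0<\diam X\le4\diam Y$, then $V(X,Y)<\vol B_\varepsilon$.
\end{lemma}

\begin{proof}
The constants below depend only on $d$ and $C_0$. Put $\delta=\diam X\le6\varepsilon$. Then $X\subseteq B_\delta$ and $Y\subseteq B_\varepsilon$, so \eqref{eq:GroupLaw} gives $X+Y\subseteq B_{\varepsilon'}$ with $\varepsilon'=(1+C_0\delta)\varepsilon\le2\varepsilon$. Each of $X$ and $Y$ thus lies in the intersection of two balls of radius $\varepsilon'$ whose centers are at least $\delta/4$ apart. Therefore, for some $c>0$,
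\[
\max(\vol X,\vol Y)\le(1-c\delta/\varepsilon)\vol B_{\varepsilon'}.
\]
The Brunn--Minkowski inequality gives $(\vol X)^{1/d}+(\vol Y)^{1/d}\le(\vol B_{\varepsilon'})^{1/d}$. As $1-1/d\ge1/2$, we obtain
\[
\vol X+\vol Y\le\max(\vol X,\vol Y)^{1-1/d}(\vol B_{\varepsilon'})^{1/d}\le\Big(1-\frac{c\delta}{2\varepsilon}\Big)\vol B_{\varepsilon'}.
\]
Moreover, $a\le1+C_0\varepsilon$, $b\le1+C_0\delta$, and $\varepsilon\vol X\le\varepsilon(\delta/\varepsilon)^d\vol B_\varepsilon\le6^{d-1}\delta\vol B_\varepsilon$. Combining these estimates,
\[
V(X,Y)\le\Big(1-\frac{c\delta}{2\varepsilon}+C\delta\Big)\vol B_\varepsilon.
\]
It suffices to have $\varepsilon<c/(2C)$.
\end{proof}

The second lemma compares two numbers of degrees of freedom, in the spirit of the entropy method of Kolmogorov and Vitushkin (see \cite{KT}).

\begin{lemma}\label{l:Counting}
Suppose that $V(X,Y)<\vol B_\varepsilon$, and let $N\in\N$. Let $\mathcal F$ be the set of all $f\in\D(B_\varepsilon)$ of the form $\mu*\nu$ with $\supp\mu\subseteq X$, $\supp\nu\subseteq Y$, and $\|\mu\|,\|\nu\|\le N$. Then $\mathcal F$ is nowhere dense in $\D(B_\varepsilon)$.
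\end{lemma}

\begin{proof}
The set $\mathcal F$ is closed, by the weak-$*$ compactness of the two balls of measures. We represent the elements of $\D(B_\varepsilon)$ by their densities with respect to Lebesgue measure in the chart. Suppose, for a contradiction, that
\begin{equation}\label{eq:Ball}
\mathcal F\supseteq f_0+\{f\in\D(B_\varepsilon):\|f\|_{C^r}<\gamma\}
\end{equation}
for some $f_0$, $r\in\N$, and $\gamma>0$. Choose neighborhoods $X',Y'$ of $X,Y$ that are finite unions of closed dyadic cubes, and $\rho>1$, such that
\begin{equation}\label{eq:Gap}
\rho^{3d}V(X',Y')<\vol B_\varepsilon.
\end{equation}
From now on $a$ and $b$ refer to $X'\times Y'$.

\emph{Step 1: the windows.} Let $Q=[-\pi,\pi]^d$. Take $\chi\in\D(\R^d)$ such that $\widehat\chi$ has no zeros on $\rho Q$, and $\beta\in\D(\rho Q)$ with $\sum_{k\in\Z^d}\beta(\cdot+2\pi k)=1$. Define a Schwartz function $\theta$ by $\widehat\theta(\xi)=\beta(\xi)/\widehat\chi(-\xi)$. Then
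\begin{equation}\label{eq:Dual}
\int\chi(x-k)\theta(x)dx=(2\pi)^{-d}\int\beta(\xi)e^{ik\cdot\xi}d\xi=\delta_{k0},\qquad k\in\Z^d.
\end{equation}
Let $\phi$ be a Schwartz function such that $\widehat\phi=1$ on $\rho^{-1}Q$ and $\widehat\phi$ is supported in the interior of $Q$. In particular, all moments of $\phi$ of positive order vanish. The sum $\sum_l|\phi(x-l)|$ is bounded, and Poisson summation gives
\begin{equation}\label{eq:Sampling}
\sum_{l\in\Z^d}e^{il\cdot\xi}\phi(x-l)=e^{ix\cdot\xi},\qquad\xi\in\rho^{-1}Q.
\end{equation}

Put $R=2^j$, $R_1=\rho^3aR$, and $R_2=\rho^3bR$. Let $I$ be the set of $k\in\Z^d$ with $\supp\chi(R\cdot-k)\subseteq B_\varepsilon$, and let $I_1=\Z^d\cap R_1X'$ and $I_2=\Z^d\cap R_2Y'$. As $j\to\infty$,
\begin{equation}\label{eq:Cardinal}
R^{-d}\#I\to\vol B_\varepsilon,\qquad R^{-d}(\#I_1+\#I_2)\to\rho^{3d}V(X',Y').
\end{equation}
For $k\in I$, $l\in I_1$, and $l'\in I_2$ we consider the following samples of mollifications:
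\begin{gather*}
\Lambda_k(f)=\int\theta(Rz-k)f(z)dz,\\
\mu_l=\int\phi(R_1x-l)d\mu(x),\qquad\nu_{l'}=\int\phi(R_2y-l')d\nu(y).
\end{gather*}
Fix an integer $L\ge1$. The constants below may depend on $L$, but not on $j$, $k$, $\mu$, or $\nu$.

\emph{Step 2: the samples of the factors determine those of $f$.} Take $\zeta\in\D(X'\times Y')$ equal to $1$ on $X\times Y$, and put $H_k(x,y)=\zeta(x,y)\theta(R(xy)-k)$. For $f=\mu*\nu\in\mathcal F$ we have $\Lambda_k(f)=\iint H_k\,d\mu\,d\nu$. Moreover,
\[
\widehat{H_k}(\xi,\xi')=\frac1{(2\pi)^d}\int_{\rho Q}\widehat\theta(\omega)e^{-ik\cdot\omega}\iint\zeta(x,y)e^{i(R\omega\cdot(xy)-\xi\cdot x-\xi'\cdot y)}dx\,dy\,d\omega.
\]
The gradient of $R\omega\cdot(xy)$ in $(x,y)$ lies in $\rho aRQ\times\rho bRQ$. Suppose that $(\xi,\xi')$ is outside $\Sigma=\rho^2aRQ\times\rho^2bRQ$. Then the phase, divided by $R+|\xi|+|\xi'|$, is bounded in $C^\infty$ and its gradient is bounded away from zero. Integration by parts \cite[Theorem 7.7.1]{Ho} gives $|\widehat{H_k}(\xi,\xi')|\le C(R+|\xi|+|\xi'|)^{-L-2d}$. By Fourier inversion, $H_k$ differs uniformly by $O(R^{-L})$ from an absolutely convergent superposition of exponentials with frequencies in $\Sigma$.

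The operator $H\mapsto\sum_{l,l'}H(l/R_1,l'/R_2)\phi(R_1x-l)\phi(R_2y-l')$ reproduces these exponentials by \eqref{eq:Sampling}. It is bounded for the supremum norm, uniformly in $j$. Consequently,
\begin{equation}\label{eq:Bilinear}
\Lambda_k(f)=\sum_{l\in I_1,\,l'\in I_2}H_k(l/R_1,l'/R_2)\,\mu_l\nu_{l'}+O(R^{-L}).
\end{equation}

\emph{Step 3: comparison of volumes.} The quantities $|H_k|$, $\sum|\mu_l|$, and $\sum|\nu_{l'}|$ are bounded. Thus a change of at most $R^{-L-d}$ in each $\mu_l$ and $\nu_{l'}$ changes the sum in \eqref{eq:Bilinear} by $O(R^{-L})$. It follows that the image of $\mathcal F$ under $\Lambda=(\Lambda_k)_{k\in I}$ is covered by at most $(CR^{L+d})^{2(\#I_1+\#I_2)}$ polydiscs of radius $CR^{-L}$ in $\C^I$.

On the other hand, the function $f=\sum_{k\in I}c_kR^d\chi(R\cdot-k)$ satisfies $\Lambda_k(f)=c_k$ by \eqref{eq:Dual}, and $\|f\|_{C^r}\le CR^{r+d}\max|c_k|$. By \eqref{eq:Ball}, the set $\Lambda(\mathcal F)$ contains a polydisc of radius $R^{-r-d-1}$ for large $j$. Comparing volumes,
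\[
(R^{-r-d-1})^{2\#I}\le(CR^{L+d})^{2(\#I_1+\#I_2)}(CR^{-L})^{2\#I}.
\]
We take logarithms, divide by $2R^d\log R$, and let $j\to\infty$. By \eqref{eq:Cardinal},
\[
(L-r-d-1)\vol B_\varepsilon\le(L+d)\rho^{3d}V(X',Y').
\]
Since $L$ may be chosen after $r$, this contradicts \eqref{eq:Gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Meagre}]
Let $f=\mu*\nu$ be as in the statement, with $X=\supp\mu$ and $Y=\supp\nu$. By Corollary \ref{c:Local}, $XY\subseteq B_\varepsilon$. Replacing $(\mu,\nu)$ by $(\mu*\delta_g,\delta_{g^{-1}}*\nu)$ changes neither $f$ nor $XY$. We may thus assume that $e\in X$, and then $Y\subseteq B_\varepsilon$ and $X\subseteq B_{3\varepsilon}$.

If $\diam X\le\diam Y$, the hypotheses of Lemma \ref{l:Volume} hold. Otherwise, take $y\in Y$ and pass to the supports $Xy$ and $y^{-1}Y$. For small $\varepsilon$, this changes the diameters by factors between $1/2$ and $2$. The pair $((y^{-1}Y)^{-1},(Xy)^{-1})$ then satisfies the hypotheses of Lemma \ref{l:Volume}, and it is the pair of supports in a factorization of the image $\check f$ of $f$ under inversion.

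Hence $f$ or $\check f$ belongs to one of the sets $\mathcal F$ of Lemma \ref{l:Counting}, formed with finite unions of closed dyadic cubes. There are countably many such sets, each is nowhere dense, and $f\mapsto\check f$ is a homeomorphism of $\D(B_\varepsilon)$.
\end{proof}

Together with Proposition \ref{p:Global}, this yields the following.

\begin{corollary}\label{c:Generic}
Let $G$ be $\SLt$ or $\R^k\rtimes_A\R$, and let $\varepsilon>0$ be sufficiently small. For all $f$ in a residual subset of $\D(B_\varepsilon)$, any identity $f=\mu*\nu$ in $\Mc(G)$ forces $\mu$ or $\nu$ to be a point mass.
\end{corollary}

\begin{remark}
Theorem \ref{t:Meagre} also applies to the groups in \eqref{eq:DM}. In dimension at least two, the two factors provided by \eqref{eq:DM} cannot in general both be supported near $e$, however small the support of $f$ is.
\end{remark}

It remains to assemble the results announced in the Introduction.

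\begin{proof}[Proof of Theorem \ref{t:Intro}]
The implication $(iii)\Rightarrow(i)$ is \eqref{eq:DM}, and $(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(iii)$: Suppose that $\tor\ne\g$. By Lemma \ref{l:Quotients}, $G$ has a quotient $S\times\R$, $\SLt$, or $\R^k\rtimes_A\R$. Statement $(ii)$ fails for the first by Theorem \ref{t:Product}. It fails for the other two by Corollary \ref{c:Generic} and Baire's theorem, since a non-zero integrable function is not a point mass. As $(ii)$ passes to quotients, it fails for $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Intro}]
$(i)$ A quotient $\SLt$ rules out (F) by Corollary \ref{c:Generic}. Conversely, if (F) fails, then $\g/\tor$ is non-zero by \eqref{eq:DM}. It is semisimple, so its dimension is at least three. Lemma \ref{l:Quotients}$(i)$ gives a quotient $\SLt$, because $G$ has no non-trivial solvable quotient.

$(ii)$ Such a group has no non-trivial compact subgroup, so $\tor=0$. Apply Theorem \ref{t:Intro} if $\dim G\ne1$, and \cite{Y} if $G=\R$.

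$(iii)$ These groups are non-amenable, and $\tor\neq\g$ because $\log|\det|$ vanishes on every compact subgroup.
\end{proof}

\end{document}
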